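# The sharp regularity condition in spectral mapping theorems for regularized functional calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliva-Maza proved spectral mapping theorems for the essential spectra of sectorial and bisectorial-like operators, for functions that are quasi-regular at the vertices. He asked whether the mere existence of limits suffices, and whether the theorem holds for the spectrum $\tilde\sigma_9$ defined by finite ascent and descent. We answer both questions. Limits alone give one inclusion. The other holds for all operators if and only if the function has summable dyadic oscillation, which is strictly weaker than quasi-regularity. For $\tilde\sigma_9$ the theorem fails in general, and we determine exactly when. For the point spectrum no condition at the vertices is needed.

## 1. Introduction

### 1.1 Setting

Let $T$ be a closed operator on a complex Banach space $X$. Following [5, 6, 10], a number $\lambda\in\mathbb C$ lies in $\tilde\sigma_i(T)\subset\mathbb C_\infty$ if $\lambda-T\notin\Phi_i$. The classes $\Phi_i$ and the conventions at $\infty$ are as follows.

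| $i$ | $T\in\Phi_i$ means | $\infty\notin\tilde\sigma_i(T)$ means |
|---|---|---|
| 0 | bijective | $D(T)=X$ |
| 1 | nul, def $<\infty$ | $\operatorname{codim}D(T)<\infty$ |
| 2 | nul $<\infty$, range complemented | $D(T)$ complemented |
| 3 | def $<\infty$, kernel complemented | $\operatorname{codim}D(T)<\infty$ |
| 4 | nul $<\infty$, range closed | $D(T)$ closed |
| 5 | def $<\infty$ | $\operatorname{codim}D(T)<\infty$ |
| 6 | $T\in\Phi_4\cup\Phi_5$ | $D(T)$ closed |
| 7 | nul $=$ def $<\infty$ | $D(T)=X$ |
| 8 | $T\in\Phi_7$, ascent $=$ descent $<\infty$ | $D(T)=X$ |
| 9 | finite ascent and descent | $D(T^n)=D(T^{n+1})$ for some $n$ |

We write $\tilde\sigma=\tilde\sigma_0$ and drop the tilde for bounded operators. Note that $\tilde\sigma_6\subset\tilde\sigma_i\subset\tilde\sigma$ for $i\le8$.

Let $S_\varphi=\{z\ne0:|\arg z|<\varphi\}$. Fix one of the following families of domains.

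* *Sectorial case* ($0\le\omega<\pi$): $\Sigma_\varphi=S_\varphi$ for $\omega<\varphi<\pi$, with vertices $0,\infty$.
* *Bisectorial-like case* ($0<\omega\le\pi/2$, $a\ge0$): $\Sigma_\varphi=(-a+S_{\pi-\varphi})\cap(a-S_{\pi-\varphi})$ for $0<\varphi<\omega$, with vertices $\pm a,\infty$.

Put $\Sigma=\bigcap_\varphi\overline{\Sigma_\varphi}\subset\mathbb C$. Let $\mathcal C$ be the class of closed operators $A$ with $\sigma(A)\subset\Sigma$ such that $\|(z-A)^{-1}\|\operatorname{dist}(z,\text{finite vertices})$ is bounded outside each $\overline{\Sigma_\varphi}$. Let $M_A$ be the set of vertices in $\tilde\sigma(A)$. A *standard domain* is a $\Sigma_\varphi$ with small closed discs about the other vertices removed.

A function $f$ is *regular* at a vertex $d$ if it has a finite limit $f(d)$ and $|f(z)-f(d)|/|z-d|$ is integrable near $d$ along the boundaries of all sufficiently narrow $\Sigma_\varphi$. For $d=\infty$ the denominator is $|z|$. It is *quasi-regular* if $f$ or $1/f$ is regular.

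The functions holomorphic on a standard domain and regular at $M_A$ form an algebra $\mathcal E(A)$, on which the Cauchy integral defines a functional calculus. A meromorphic $f$ belongs to $\mathcal M(A)$ if $e,ef\in\mathcal E(A)$ for some $e$ with $e(A)$ injective. Then $f(A)=e(A)^{-1}(ef)(A)$; see [7, 10].

### 1.2 Known results

Gramsch and Lay [6] and González and Onieva [5] treated functions holomorphic near $\tilde\sigma(A)$. For sectorial $A$, Haase [8] proved $\tilde\sigma(f(A))=f(\tilde\sigma(A))$ for $f$ with almost logarithmic limits, and separately for the logarithm. Batty, Gomilko and Tomilov [1, §9] proved spectral mapping theorems for the ordinary spectrum of densely defined sectorial operators and Hardy–Sobolev functions, that is, $f'\in H^1$ on a sector. A calculus of this kind for Ritt operators appears in [2].

To my knowledge, the best result for essential spectra is the main theorem of Oliva-Maza [10]. If $A\in\mathcal C$ and $f\in\mathcal M(A)$ is quasi-regular at $M_A$, then

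$$f(\tilde\sigma_i(A))\subset\tilde\sigma_i(f(A)),\qquad i\in\{0,1,2,3,4,5,6,8\},\tag{I}$$

$$\tilde\sigma_i(f(A))\subset f(\tilde\sigma_i(A)),\qquad i\in\{0,1,2,3,4,5,7,8\}.\tag{II}$$

That paper leaves $i=9$ open. It asks whether quasi-regularity can be relaxed to the existence of limits, and proves this when $A$ has a bounded $H^\infty$-calculus. It also proves $\sigma_p(f(A))=f(\sigma_p(A))$ for quasi-regular $f$ satisfying polynomial lower bounds at $M_A$.

### 1.3 New results

Let $\chi$ be the chordal metric on $\mathbb C_\infty$. We say that $f$ has **summable oscillation** at a vertex $d$ if, for some $\varphi$ and $j_0$,

$$\sum_{j\ge j_0}\operatorname{diam}_\chi f\big(\{z\in\Sigma_\varphi:\ 2^{-j-1}\le|z-d|\le2^{-j}\}\big)<\infty .$$

For $d=\infty$, read $1/|z|$ for $|z-d|$. Consecutive sets overlap, so the condition implies that the limit $f(d)\in\mathbb C_\infty$ exists. It is unchanged when $f$ is followed by a Möbius map.

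**Theorem A.** *Let $A\in\mathcal C$, and let $f\in\mathcal M(A)$ have limits in $\mathbb C_\infty$ at $M_A$. Then (I) holds.*

**Theorem B.** *If moreover $f$ has summable oscillation at $M_A$, then (II) holds, and it also holds for $i=9$. In particular, $\tilde\sigma_i(f(A))=f(\tilde\sigma_i(A))$ for $i\in\{0,1,2,3,4,5,8\}$.*

**Theorem C.** *Let $f$ be meromorphic on some $\Sigma_\varphi$. Suppose that at a vertex $d$ it has a limit but not summable oscillation. Then for every $\mu\in\mathbb C_\infty\setminus\{f(d)\}$ there is $A\in\mathcal C$ on a separable reflexive space with $M_A=\{d\}$, $f\in\mathcal M(A)$ and*
$$\mu\in\tilde\sigma_6(f(A))\setminus f(\tilde\sigma(A)).$$
*Thus every inclusion in (II) fails.*

So, among functions with limits, summable oscillation is necessary and sufficient for the spectral mapping theorem to hold throughout $\mathcal C$.

Call $f$ *nowhere constant* if it is constant on no component of its domain.

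**Theorem D.** *In Theorem B, let $f$ be nowhere constant. Let $E_f$ be the set of $d\in M_A$ at which $\sigma(A)$ accumulates and near which $f\equiv f(d)$ on $\sigma(A)$. Then*
$$f(\tilde\sigma_9(A)\setminus E_f)\subset\tilde\sigma_9(f(A))\subset f(\tilde\sigma_9(A)).$$
*The second inclusion can be strict, even for a compact normal $A$ and $f\in\mathcal E(A)$.*

Proposition 7 below computes $\tilde\sigma_9(f(A))$ exactly.

**Theorem E.** *For every $A\in\mathcal C$ and every nowhere constant $f\in\mathcal M(A)$, one has $\sigma_p(f(A))=f(\sigma_p(A))$. No limits at $M_A$ are assumed.*

**Examples and comparisons.**

1. Quasi-regular functions have summable oscillation (§2.4), so Theorems A and B contain the main theorem of [10].
2. The function $\log z$ is not quasi-regular at $0$ or $\infty$, but its oscillations are $O(j^{-2})$. Hence $\tilde\sigma_i(\log A)=\log\tilde\sigma_i(A)$ for every injective sectorial $A$ and $i\in\{0,\dots,5,8,9\}$, with $\log0=\log\infty=\infty$.
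3. The function $z^{\mathrm i}/\log z$ tends to $0$ at $0$, with oscillations of order $1/j$. By Theorem C, limits do not suffice for (II). In the bisectorial-like case, replace $z$ by $z+a$.
4. Hardy–Sobolev functions have summable oscillation on smaller sectors. For them and sectorial $A$, the case $i=0$ of Theorem B is essentially in [1].
5. For bisectorial operators ($a=0$), a limit together with bounded variation along rays is not enough. Apply Theorem C at $0$ to $\pm1/\log(\mp\mathrm iz)$, $\pm\operatorname{Im}z>0$.

We prove Theorems A, B, D and E for a larger class of operators and a larger calculus, constructed in §2. The strip calculus, also mentioned in [10], is not treated here.

### 1.4 Standard facts

We use the following facts about bounded operators; see [6, 9].

**(F1)** An operator $P$ between Banach spaces is in $\Phi_2$ (respectively $\Phi_3$) iff it is left (respectively right) invertible modulo compact operators. It is in $\Phi_4$ iff every bounded sequence $(y_n)$ with $(Py_n)$ convergent has a convergent subsequence. It is in $\Phi_5$ iff $P^*\in\Phi_4$.

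**(F2)** Let $\lambda\in\sigma(B)$. Then $B-\lambda\in\Phi_9$ iff $\lambda$ is a pole of the resolvent, and $B-\lambda\in\Phi_8$ iff it is a pole of finite rank. The latter holds if $\lambda\in\partial\sigma(B)$ and $B-\lambda\in\Phi_6$.

**(F3)** For $i\ne6$, the class $\Phi_i$ is closed under products of commuting operators.

We also need an elementary observation.

**(F4)** If $Z$ is clopen in $\sigma(B)$ and $Z\cap\partial\sigma(B)$ consists of poles, then $Z$ is a finite set of poles. Indeed, $\partial Z=Z\cap\partial\sigma(B)$ is compact and discrete, and a compact plane set with finite boundary equals its boundary.

## 2. The calculus

### 2.1 Conical operators

Let $B\in\mathcal L(X)$ and let $M\subset\sigma(B)$ be finite. For $d\in M$, let $\Theta_d\subsetneq\mathbb R/2\pi\mathbb Z$ be a nonempty finite union of closed arcs, possibly points. Put
$$K_d(\varepsilon)=\{z:\ 0<|z-d|<\varepsilon,\ \operatorname{dist}(\arg(z-d),\Theta_d)<\varepsilon\},$$
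$$\delta(z)=\min(1,\operatorname{dist}(z,M)),\qquad\tau(z)=\prod_{d\in M}(z-d).$$

We call $B$ *conical* if, for every $d\in M$ and $\varepsilon>0$, all $z\ne d$ near $d$ and outside $K_d(\varepsilon)$ lie in $\rho(B)$ and satisfy $\|(z-B)^{-1}\|\le C_\varepsilon/|z-d|$. Then $M\subset\partial\sigma(B)$, and any pole in $M$ is simple.

An open set $\Omega\subset\mathbb C\setminus M$ is *admissible* if it contains $\sigma(B)\setminus M$ and some $K_d(\varepsilon)$ for each $d$. Off $\Omega\cup M$ we have $\|(z-B)^{-1}\|\le C_\Omega/\delta(z)$. We identify functions that agree on an admissible set.

Limits and summable oscillation at $d$ now refer to some $K_d(\varepsilon)$. A meromorphic function with limits at $M$ defines a continuous map $\sigma(B)\to\mathbb C_\infty$.

For $h$ holomorphic on $K_d(\varepsilon)$, let $o_j(h)$ be the Euclidean diameter of $h(K_d(\varepsilon)\cap\{2^{-j-1}\le|z-d|\le2^{-j}\})$, and put
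$$\|h\|_{d,\varepsilon}=\sup_{K_d(\varepsilon)}|h|+\sum_jo_j(h).$$
This norm is submultiplicative. If $z\notin K_d(2\varepsilon)\cup\{d\}$ and $w\in K_d(\varepsilon)$, then $|z-w|\ge c_\varepsilon(|z-d|+|w-d|)$. So $o_j((z-\cdot)^{-1})\le C_\varepsilon2^{-j}(|z-d|+2^{-j})^{-2}$, and summing gives
$$\|(z-\cdot)^{-1}\|_{d,\varepsilon}\le C_\varepsilon/|z-d|.\tag{1}$$

Let $\mathcal V$ be the algebra of functions holomorphic on an admissible set, with finite limits and summable oscillation at $M$. Three properties are immediate.

* $\mathcal V$ contains all functions holomorphic near $\sigma(B)$. In particular it contains the locally constant function $1_Z$ for each clopen $Z\subset\sigma(B)$.
* $\tau g\in\mathcal V$ if $g$ is holomorphic on an admissible set and bounded near $M$.
* $1/h\in\mathcal V$ if $h\in\mathcal V$ has no zero on $\sigma(B)$.

### 2.2 The calculus for $\mathcal V$

We use Dyn'kin's Cauchy–Green formula [4]. Let $m$ be area measure. An *extension* of $h\in\mathcal V$ is a function $H\in C_c(\mathbb C)\cap C^1(\mathbb C\setminus M)$ that equals $h$ on an admissible set and satisfies
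$$\sup\delta|\bar\partial H|<\infty,\qquad\int\frac{|\bar\partial H|}{\delta}\,dm<\infty .\tag{2}$$

**Lemma 1.** *Every $h\in\mathcal V$ has an extension.*

*Proof.* Let $\|h\|_{d,\varepsilon}<\infty$ and fix $\theta_0\in\Theta_d$. Take a smooth $\psi(\theta)$ equal to $1$ within $\varepsilon/3$ of $\Theta_d$ and supported within $\varepsilon/2$ of it. Put
$$H_d(d+te^{\mathrm i\theta})=\psi(\theta)h(d+te^{\mathrm i\theta})+(1-\psi(\theta))h(d+te^{\mathrm i\theta_0}).$$
Then $H_d\to h(d)$ at $d$. For large $j$, Cauchy's estimate gives $|\nabla H_d|\le C2^j(o_{j-1}+o_j+o_{j+1})(h)$ on the $j$-th annulus. So (2) holds near $d$.

Choose small discs about the points $d$ in which $\sigma(B)\setminus\{d\}$ lies inside $K_d(\varepsilon/3)$. Glue $h$ and the $H_d$ by a compactly supported partition of unity near $\sigma(B)$, subordinate to the domain of $h$ and these discs. ∎

Stokes' theorem, applied with small discs about $M$ removed, gives the following.

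**(S)** If $U$ is a vector-valued $C^1$ function on $\mathbb C\setminus M$ with bounded support, $\bar\partial U$ is integrable, and $U=o(1/\delta)$ at $M$, then $\int\bar\partial U\,dm=0$.

In the same way, $H(w)=\frac1\pi\int\bar\partial H(z)(w-z)^{-1}dm(z)$ for every $w\in\mathbb C$. Define
$$h(B)=\frac1\pi\int\bar\partial H(z)\,(B-z)^{-1}\,dm(z).\tag{3}$$
The integrand is taken to be $0$ on the admissible set where $H=h$. The integral converges in norm by (2).

**Lemma 2.** *Formula (3) does not depend on $H$. It defines a homomorphism $\mathcal V\to\mathcal L(X)$ extending the Riesz–Dunford calculus. If $Bx=\lambda x$ with $x\neq0$, then $h(B)x=h(\lambda)x$. For each $h\in\mathcal V$ there is a holomorphic operator function $L$ on an admissible set, commuting with the calculus, such that*
$$h(w)-h(B)=(w-B)L(w),\qquad\|L(w)\|\le C/\delta(w).\tag{4}$$

*Proof.* If $H$ is the difference of two extensions, apply (S) to $H(z)(B-z)^{-1}$. This proves independence. Agreement with the Riesz–Dunford calculus is Stokes' theorem, and the eigenvector statement follows from the formula for $H(w)$.

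For $w\notin M$ we claim that
$$\int\frac{|\bar\partial H(z)|}{|z-w|}\,dm(z)\le C,\qquad\int\frac{|\bar\partial H(z)|}{|z-w|\,\delta(z)}\,dm(z)\le\frac C{\delta(w)}.\tag{5}$$
On the disc $|z-w|<\delta(w)/2$, use $\delta(z)\ge\delta(w)/2$ and the first bound in (2). Off this disc, use $|z-w|\ge\max(\delta(w)/2,\delta(z)/3)$ and the second bound.

Let $G$ be an extension of $g$. Then $GH$ is an extension of $gh$. By the resolvent identity and Fubini's theorem, which (5) justifies,
$$h(B)g(B)=\frac1\pi\int(G\,\bar\partial H+H\,\bar\partial G)(z)(B-z)^{-1}dm(z)=(hg)(B).$$
Finally, $L(w)=\frac1\pi\int\bar\partial H(z)(z-w)^{-1}(B-z)^{-1}dm(z)$ satisfies (4), by (3) and (5). ∎

### 2.3 Regularization

Let $\mathcal M_{\mathcal V}(B)$ consist of the functions $f$, meromorphic on an admissible set, such that $e,ef\in\mathcal V$ for some $e$ with $e(B)$ injective. Put $T=f(B)=e(B)^{-1}(ef)(B)$. As in [7], this closed operator does not depend on $e$ and commutes with all $h(B)$, $h\in\mathcal V$.

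If $q\in\mathcal V$ and $p=qf\in\mathcal V$, then multiplying by $e(B)$ shows that
$$Tq(B)=p(B)\ \text{ on }X,\qquad q(B)T=p(B)\ \text{ on }D(T).\tag{6}$$
If $Bx=\lambda x$ with $x\ne0$, then $e(\lambda)\ne0$ because $e(B)$ is injective. Hence
$$f(\lambda)\text{ exists and is finite, and }Tx=f(\lambda)x.\tag{7}$$

### 2.4 Reduction to conical operators

Let $A\in\mathcal C$. Take $b=-1$ in the sectorial case and $b>a$ in the other. Put
$$\beta(z)=(b-z)^{-1},\qquad B=(b-A)^{-1},\qquad M=\beta(M_A).$$
Then $\sigma_i(B)=\beta(\tilde\sigma_i(A))$ for all $i$ (see [5] and [10, §§2–3]), and $\sigma_p(B)=\beta(\sigma_p(A))$.

Let $\Theta_d$ be the set of tangent directions of $\beta(\Sigma)$ at $d\in M$. Near $d$, each $\beta(\Sigma_\varphi)$ contains some $K_d(\varepsilon)$, and conversely. The identity
$$(\beta(z)-B)^{-1}=(b-z)+(b-z)^2(z-A)^{-1}\tag{8}$$
shows that $B$ is conical. Images of standard domains are admissible. Since $\beta$ changes chordal distances by bounded factors, $f\mapsto h=f\circ\beta^{-1}$ preserves limits and summable oscillation in both directions.

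Suppose $f$ is regular at $\beta^{-1}(d)$. Apply Cauchy's formula to $h-h(d)$ on $\beta(\Sigma_\varphi)\cap\{|z-d|<2\varepsilon\}$, with $\varepsilon$ small and boundary $\Gamma$. By (1),
$$\|h-h(d)\|_{d,\varepsilon}\le C\int_\Gamma\frac{|h(z)-h(d)|}{|z-d|}\,|dz|<\infty .$$
So quasi-regular functions have summable oscillation, and $\mathcal E(A)$ is carried into $\mathcal V$.

We check that $h(B)=f(A)$ for $f\in\mathcal E(A)$. After subtracting a polynomial in $\beta$, we may assume $f=0$ on $M_A$. Let $\Omega$ be a small standard domain. Apply Stokes' theorem to $(H-h)(w)(B-w)^{-1}$ inside $\beta(\Omega)$ and to $H(w)(B-w)^{-1}$ outside. Both functions are $o(1/\delta)$ at $M$. Adding and using (8) gives
$$h(B)=\frac1{2\pi\mathrm i}\int_{\partial\beta(\Omega)}h(w)(w-B)^{-1}dw=\frac1{2\pi\mathrm i}\int_{\partial\Omega}f(z)\Big[\frac1{b-z}+(z-A)^{-1}\Big]dz .$$
The scalar term vanishes by Cauchy's theorem, so $h(B)=f(A)$.

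Consequently $f(A)=(f\circ\beta^{-1})(B)$ for every $f\in\mathcal M(A)$. It therefore suffices to prove the positive results for a conical $B$ and $f\in\mathcal M_{\mathcal V}(B)$. We write $T=f(B)$.

## 3. Proof of Theorem A

Let $Y=D(T)$ with the graph norm. Define bounded operators $P_\mu:Y\to X$ by $P_\mu y=Ty-\mu y$ for $\mu\in\mathbb C$, and $P_\infty y=y$. For $i\le7$ and all $\mu\in\mathbb C_\infty$, the table says that $\mu\notin\tilde\sigma_i(T)$ iff $P_\mu\in\Phi_i$.

Fix $\mu\in\mathbb C_\infty$. Choose $\nu\in\mathbb C\setminus(f(M)\cup\{\mu\})$ such that $f$ is not identically $\nu$ on any component of its domain. Then $f-\nu$ has finitely many zeros in $\sigma(B)$, none in $M$. Let $r$ be the monic polynomial with these zeros and multiplicities, and put
$$q=\frac r{f-\nu},\qquad p=qf=r+\nu q,\qquad h=\begin{cases}p-\mu q,&\mu\in\mathbb C,\\ q,&\mu=\infty.\end{cases}\tag{9}$$
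These functions are holomorphic on an admissible set and have finite limits at $M$. The functions $r$ and $q$ have no common zero on $\sigma(B)$. Hence
$$Z:=\{\lambda\in\sigma(B):f(\lambda)=\mu\}=\{\lambda\in\sigma(B):h(\lambda)=0\}.$$

The functions $\tau q$, $\tau p$, $s:=\tau r$ and $k:=\tau h$ lie in $\mathcal V$. By (6), $S=(\tau q)(B)$ is bounded from $X$ to $Y$, and
$$P_\nu S=s(B),\qquad P_\mu S=k(B),\qquad s(B)P_\mu=k(B)P_\nu .\tag{10}$$

**Lemma 3.** *Let $\lambda\in Z\setminus M$ and $i\le6$. If $P_\mu\in\Phi_i$, then $B-\lambda\in\Phi_i$.*

*Proof.* Here $s(\lambda)\ne0$. Write $s=s(\lambda)+(z-\lambda)s_1$ and $k=(z-\lambda)k_1$ with $s_1,k_1\in\mathcal V$. Then (10) gives
$$s(\lambda)I=P_\nu S-s_1(B)(B-\lambda),\qquad P_\mu S=k_1(B)(B-\lambda),$$
$$s(\lambda)P_\mu=(B-\lambda)\big(k_1(B)P_\nu-s_1(B)P_\mu\big).$$
By (F1), the first two identities transfer injectivity and membership of $\Phi_2$ or $\Phi_4$ from $P_\mu$ to $B-\lambda$. The third transfers surjectivity and membership of $\Phi_3$ or $\Phi_5$. The cases $i=0,1,6$ follow. ∎

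The next lemma handles the singular points without using any rate of convergence of $f$.

**Lemma 4.** *Let $d\in Z\cap M$ and $P_\mu\in\Phi_6$. Then $d$ is a pole of finite rank, and $P_\mu$ is not injective.*

*Proof.* Translate so that $d=0$. For $R\in\mathcal L(X)$, write $R^\sharp=R$ if $P_\mu\in\Phi_4$, and $R^\sharp=R^*$ otherwise. We claim that, for some $c>0$,
$$\|(B^\sharp-z)x\|\ge c|z|^2\|x\|\quad\text{for all $x$ and all small }z\ne0.\tag{11}$$

Suppose not. Then there are nonzero $z_n\to0$ and unit vectors $x_n$ with $\|(B^\sharp-z_n)x_n\|=o(|z_n|^2)$. By the resolvent bound, $z_n$ eventually lies in any given admissible set. So (4) yields
$$\|g(B)^\sharp x_n-g(z_n)x_n\|=o(|z_n|)\qquad(g\in\mathcal V).$$
Now $s(z_n)/z_n\to s'(0)\ne0$, and $k(z_n)/z_n\to0$ because $h(0)=0$. Therefore
$$z_n^{-1}s(B)^\sharp x_n=s'(0)x_n+o(1),\qquad z_n^{-1}k(B)^\sharp x_n\to0.$$

We show that $(x_n)$ has a convergent subsequence.

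* If $P_\mu\in\Phi_4$, put $y_n=Sx_n/z_n$. By (10), $P_\mu y_n\to0$ and $P_\nu y_n=s'(0)x_n+o(1)$. As $\mu\ne\nu$, the sequence $(y_n)$ is bounded in $Y$. By (F1) it has a convergent subsequence, and hence so does $(x_n)$.
* Otherwise $P_\mu^*\in\Phi_4$. The identity $P_\mu^*s(B)^*=P_\nu^*k(B)^*$ gives $P_\mu^*x_n\to0$, and (F1) applies again.

So we may assume $x_n\to x$, where $\|x\|=1$ and $B^\sharp x=0$. Choose $t_n$ with $|t_n|=|z_n|^2$ on a fixed ray whose direction is not in $\Theta_0$. The operators $R_n=t_n(t_n-B^\sharp)^{-1}$ are uniformly bounded and fix $x$. Moreover,
$$(t_n-z_n)R_nx_n=t_nx_n+R_n(B^\sharp-z_n)x_n=O(|z_n|^2),$$
so $R_nx_n\to0$. Then $x=R_n(x-x_n)+R_nx_n\to0$, a contradiction. This proves (11).

By (11), a punctured disc about $0$ misses $\partial\sigma(B)$. It is connected and meets $\rho(B)$, so it lies in $\rho(B)$, and the resolvent is $O(|z|^{-2})$ there. Thus $0$ is a pole, necessarily simple.

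Its Riesz projection $E\ne0$ has range $\ker B$. By (7), $\mu$ is finite and $P_\mu E=0$. Since $E$ commutes with $T$, also $EP_\mu=0$. Hence $0<\operatorname{rank}E\le\min(\operatorname{nul}P_\mu,\operatorname{def}P_\mu)<\infty$. ∎

Lemmas 3 and 4 prove (I) for $i\le6$. For $i=8$ and $\mu=\infty$, the assertion follows from the case $i=0$.

It remains to treat $\mu\in\mathbb C$ with $T-\mu\in\Phi_8$. The space $N=\bigcup_n\ker(T-\mu)^n$ is finite-dimensional and $T$-invariant. The map $Y/N\to X/N$ induced by $P_\mu$ is injective and Fredholm, hence bounded below. For $\mu'\ne\mu$ close to $\mu$, the operator $P_{\mu'}$ is therefore injective on $Y/N$, and it is injective on $N$. So it is injective, and it is bijective because its index is $0$.

By the case $i=0$, $\mu$ is not an accumulation point of $f(\sigma(B))$. Thus $Z$ is clopen in $\sigma(B)$. By the case $i=1$, $B-\lambda$ is Fredholm for all $\lambda\in Z$. Now (F2) and (F4) show that $Z\cap\sigma_8(B)=\emptyset$. This proves Theorem A. ∎

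## 4. Proof of Theorem B

Keep the notation (9), and let $f$ have summable oscillation. By Möbius invariance, $q,p,h\in\mathcal V$.

**Lemma 5.** *For $0\le i\le9$, one has $\mu\notin\tilde\sigma_i(T)$ iff $h(B)\in\Phi_i$.*

*Proof.* By Hermite interpolation at the zeros of $r$, there is a polynomial $v$ with $u:=(1-vq)/r\in\mathcal V$. With $Q=q(B)$ we get
$$u(B)r(B)+v(B)Q=I.$$
If $Qx=0$, then $r(B)x=(T-\nu)Qx=0$, so $x=0$. If $y\in D(T)$, then (6) gives $y=Q\big(u(B)(T-\nu)y+v(B)y\big)$. So $Q$ is injective with range $D(T)$.

For $\zeta\in\mathbb C$ put $F=r(B)+(\nu-\zeta)Q$, so that $T-\zeta=FQ^{-1}$. The operators $F$ and $Q$ generate the unit ideal of the commutative algebra $\{g(B):g\in\mathcal V\}$. Hence so do $F^j$ and $Q^n$ for all $j,n$. It follows that $Fy\in\operatorname{ran}Q^n$ iff $y\in\operatorname{ran}Q^n$, and that $Q^n\ker F^n=\ker F^n$.

By induction, $D((T-\zeta)^n)=\operatorname{ran}Q^n$ and $(T-\zeta)^nQ^n=F^n$. Therefore
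$$\operatorname{ran}(T-\zeta)^n=\operatorname{ran}F^n,\qquad\ker(T-\zeta)^n=\ker F^n .$$
Each $\Phi_i$ is defined by kernels and ranges of powers, so taking $\zeta=\mu$ settles finite $\mu$. For $\mu=\infty$, use the table, the injectivity of $Q=h(B)$, and $D(T^n)=\operatorname{ran}Q^n$. ∎

**Lemma 6.** *Let $h\in\mathcal V$ and let $Z$ be its zero set in $\sigma(B)$. If $Z\cap\partial\sigma(B)$ consists of poles, then $Z$ is finite and*
$$h(B)=g(B)\prod_{\lambda\in Z}(B-\lambda)^{m_\lambda}$$
*for some integers $m_\lambda\ge1$ and some invertible $g\in\mathcal V$.*

*Proof.* The points of $Z\cap M$ are simple poles, hence isolated in $\sigma(B)$. Let $Z_0$ be the set of points of $\sigma(B)\setminus M$ near which $h\equiv0$. It is open in $\sigma(B)$. An accumulation point of $Z_0$ lies in $Z\setminus M$, and hence in $Z_0$ by the identity theorem. By (F4), $Z_0$ is a finite set of poles. So every point of the compact set $Z$ is isolated in $Z$, and $Z$ is finite.

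Let $\lambda\in Z_0\cup(Z\cap M)$ be a pole of order $m_\lambda$. Then $(h1_{\{\lambda\}})(B)=0$: this is trivial for $\lambda\in Z_0$, and follows from the eigenvector statement of Lemma 2 for $\lambda\in M$. So replacing $h$ by $(z-\lambda)^{m_\lambda}$ near $\lambda$ does not change $h(B)$.

After these replacements, $h$ is holomorphic near each point of $Z$ and has a zero of finite order there. Dividing out these zeros leaves $g\in\mathcal V$ with no zero on $\sigma(B)$. ∎

Now let $i\ne6$ and $\mu\notin f(\sigma_i(B))$. Then $B-\lambda\in\Phi_i$ for every $\lambda\in Z$. By (F2), Lemma 6 applies. By (F3), $h(B)\in\Phi_i$. Lemma 5 gives $\mu\notin\tilde\sigma_i(T)$, which proves Theorem B. ∎

## 5. Proof of Theorem C

We work in the variable $w=\beta(z)$, writing again $f$ and $d$ for $f\circ\beta^{-1}$ and $\beta(d)$. Put $g=1/(f-\mu)$ if $\mu\in\mathbb C$, and $g=f$ if $\mu=\infty$. Choose $\varepsilon_n\downarrow0$, with $\varepsilon_1$ so small that $g$ is bounded and holomorphic on $K_d(\varepsilon_1)$ and this set contains no image of a vertex.

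Let $V_n$ be the Banach algebra of holomorphic functions on $K_d(\varepsilon_n)$ with finite norm $\|\cdot\|_{d,\varepsilon_n}$. By hypothesis and Möbius invariance, $g\notin V_n$ for every $n$.

*Finite-dimensional blocks.* Choose a finite set $\Lambda_n\subset K_d(\varepsilon_n)\cap\beta(\Sigma)$ that meets every component of $K_d(\varepsilon_n)$ and contains no pole of $f$. Let $I_{n,N}\subset V_n$ be the closed ideal of functions vanishing to order at least $N$ on $\Lambda_n$. The quotient $V_n/I_{n,N}$ is the finite-dimensional algebra of jets on $\Lambda_n$, so $g$ determines an element of it.

The quotient norm of this element is unbounded as $N\to\infty$. Otherwise some bounded sequence in $V_n$ would match the jets of $g$ to increasing orders. By Montel's theorem and the identity theorem, a subsequence would converge pointwise to $g$. The norm is lower semicontinuous under pointwise convergence, so $g\in V_n$, a contradiction.

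Choose $N$ so that this quotient norm is at least $n$. Let $X_n=V_n/I_{n,N}$, and let $B_n$ be multiplication by $w$ on $X_n$. Then
$$\sigma(B_n)=\Lambda_n,\qquad\|B_n-d\|\le C\varepsilon_n,\qquad\|g(B_n)\|\ge n.$$

*The operator.* Let $X$ be the $\ell^2$-sum of the $X_n$, which is separable and reflexive, and let $B=\bigoplus B_n$. Then $B$ is injective, $B-d$ is compact, and $\sigma(B)=\{d\}\cup\bigcup_n\Lambda_n$.

Fix $\varepsilon>0$. For all $n$ with $\varepsilon_n\le\varepsilon$, estimate (1) gives
$$\|(z-B_n)^{-1}\|\le C_\varepsilon/|z-d|\qquad(z\notin K_d(2\varepsilon),\ z\ne d).$$
The finitely many remaining blocks have bounded resolvents near $d$. So $B$ is conical with $M=\{d\}$.

Put $A=b-B^{-1}$. Then $\sigma(A)\subset\Sigma$. The resolvent bound outside $\overline{\Sigma_\varphi}$ holds near the vertex $\beta^{-1}(d)$ by (8). It holds elsewhere because the rest of $\mathbb C_\infty\setminus\Sigma_\varphi$ misses $\tilde\sigma(A)$. So $A\in\mathcal C$, and $M_A$ consists of that vertex.

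*A regularizer.* Let $\Omega$ be the image of a standard domain so narrow that $f$ is meromorphic near $\overline\Omega\setminus\{d\}$ and tends to $f(d)$ in $\overline\Omega$. Choose $\nu\in\mathbb C\setminus\{f(d)\}$ that is not a constant value of $f$ on any component. Let $r$ be the polynomial with the finitely many zeros of $f-\nu$ in $\overline\Omega$, and put $e=(w-d)r/(f-\nu)$.

Both $e$ and $ef=(w-d)r+\nu e$ are holomorphic on $\Omega$ and $O(|w-d|)$, so they correspond to elements of $\mathcal E(A)$. The zeros of $e$ in $\Omega$ are the poles of $f$, so $e(B)=\bigoplus e(B_n)$ is injective. Thus $f\in\mathcal M(A)$, and $f(A)=\bigoplus f(B_n)$ on its maximal domain.

*Conclusion.* Since $g$ is bounded on $K_d(\varepsilon_1)$, we have $\mu\notin f(\sigma(B))$. The closed operator $\bigoplus g(B_n)$ is unbounded, so its domain is not closed. This domain is $\operatorname{ran}(f(A)-\mu)$ if $\mu\in\mathbb C$, and $D(f(A))$ if $\mu=\infty$. In both cases $\mu\in\tilde\sigma_6(f(A))$. ∎

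## 6. The spectrum $\tilde\sigma_9$ and the point spectrum

Let $f\in\mathcal M_{\mathcal V}(B)$ have summable oscillation. Say that $\lambda\in\sigma(B)$ is *absorbed* by $f$ if there are $n$, $C$, an admissible $\Omega$ and a neighbourhood $W$ of $\lambda$ with the following property: every $z\in\Omega\cap W$ with $f(z)\ne f(\lambda)$ lies in $\rho(B)$ and satisfies
$$\chi(f(z),f(\lambda))^n\,\|(z-B)^{-1}\|\le C/\delta(z).\tag{12}$$
Every pole of the resolvent is absorbed.

**Proposition 7.** $\tilde\sigma_9(f(B))=\{f(\lambda):\lambda\in\sigma(B)\text{ is not absorbed by }f\}$.

*Proof.* Fix $\mu$ and keep the notation of §3. By Lemma 5, we must show that $h(B)\in\Phi_9$ iff all points of $Z$ are absorbed. Near $Z$ we have $|h|\asymp\chi(f,\mu)$, because $p$ and $q$ have no common zero on $\sigma(B)$.

Suppose $h(B)\in\Phi_9$. By Theorems A and B, $\sigma(h(B))=h(\sigma(B))$, and by (F2) this set does not accumulate at $0$. So $Z$ is clopen in $\sigma(B)$. The operator $(h1_Z)(B)$ is quasinilpotent by Theorem B and lies in $\Phi_9$ by (F3). Hence $(h^n1_Z)(B)=0$ for some $n$. Applying (4) to $h^n1_Z$ gives
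$$h(z)^nI=(z-B)L(z)=L(z)(z-B)$$
for $z$ near $Z$ in an admissible set. This is (12).

Conversely, suppose all points of $Z$ are absorbed. Then $Z$ is clopen in $\sigma(B)$. By compactness, one choice of $n$, $C$ and $\Omega$ works on a neighbourhood of $Z$. Let $G$ be an extension of $g=h^{n+1}1_Z$. On $\mathbb C\setminus M$ put $U(z)=G(z)(B-z)^{-1}$ where $G(z)\ne0$, and $U(z)=0$ elsewhere.

The function $U$ is $C^1$ on $\rho(B)$. After shrinking $\Omega$, we have $G=g$ and $\|U\|\le C|h|1_Z/\delta$ on $\Omega$. On each component of $\Omega$, either $g\equiv0$ or the zeros of $g$ are isolated and are removable singularities of $U$. So $U$ is holomorphic on $\Omega$. Also $U=o(1/\delta)$ at $M$, because $G$ and $h1_Z$ vanish there.

By (S), $g(B)=0$. Thus $h(B)$ is nilpotent on the Riesz subspace of $Z$. It is invertible on the complementary subspace, since $h+1_Z$ is invertible in $\mathcal V$. So $h(B)\in\Phi_9$. ∎

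Both remaining theorems use the following Phragmén–Lindelöf lemma.

**Lemma 8.** *Let $u$ be a vector-valued holomorphic function on a punctured disc about $d\in M$, with $u=O(1/|z-d|)$ as $z\to d$ outside every $K_d(\varepsilon)$. Suppose that on some $K_d(\varepsilon)$ there is a bounded holomorphic $h$, with only isolated zeros, such that $\|hu\|\le C/|z-d|$. Then $u$ has at most a simple pole at $d$.*

*Proof.* Decrease $\varepsilon$ so that the components of $K_d(\varepsilon)$ are truncated sectors, one for each component of $\Theta_d$. Fix one, of opening $\theta$. For a functional $x^*$, put $v=(z-d)\langle u,x^*\rangle$.

On this sector, $v=(hv)/h$ is holomorphic and is a quotient of bounded holomorphic functions. So $\log^+|v|$ has a harmonic majorant, by Nevanlinna's theorem [3, Theorem 2.1]. Map the sector onto a half-disc by a power, and apply Harnack's inequality in a disc tangent to the diameter at the centre. This gives
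$$\log^+|v(z)|=O(|z-d|^{-\pi/\theta})$$
in the corresponding component of $K_d(\varepsilon/2)$.

That component has opening $\theta-\varepsilon<\theta$, and $v$ is bounded on its boundary minus $d$. By the Phragmén–Lindelöf principle, $v$ is bounded in it. So $v$ is bounded near $d$. By uniform boundedness, so is $(z-d)u$. ∎

**Proof of Theorem D.** The second inclusion is part of Theorem B. By Proposition 7, the first follows once we show that every absorbed point $\lambda$ outside $E_f$ is a pole.

If $\lambda\notin M$, then $\chi(f(z),f(\lambda))\ge c|z-\lambda|^l$ near $\lambda$ for some $l$, because $f$ is nowhere constant. So (12) shows that $\lambda$ is a pole.

If $\lambda\in M$, absorption implies that $f\equiv f(\lambda)$ on $\sigma(B)$ near $\lambda$. As $\lambda\notin E_f$, it is isolated in $\sigma(B)$. Apply Lemma 8 to the resolvent and the function $h^n$, where $h$ is given by (9) with $\mu=f(\lambda)$. Again $\lambda$ is a pole.

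For strictness, take $A=\operatorname{diag}(2^{-n})_{n\ge1}$ on $\ell^2$ and
$$f(z)=\frac z{(1+z)^2}\prod_{n\ge1}\frac{z-2^{-n}}{z+2^{-n}},\qquad\operatorname{Re}z>0.$$
The product is a Blaschke product, so $f\in\mathcal E(A)$ is nonconstant. It vanishes at every eigenvalue, so $f(A)=0$. Thus $\tilde\sigma_9(f(A))=\emptyset$, whereas $f(\tilde\sigma_9(A))=\{0\}$. For a bisectorial example, take $\mathrm iA$ and the function $f(\mp\mathrm iz)$ on $\pm\operatorname{Im}z>0$. ∎

**Proof of Theorem E.** Now let $f\in\mathcal M_{\mathcal V}(B)$ be any nowhere constant function. The inclusion $f(\sigma_p(B))\subset\sigma_p(T)$ is (7).

Conversely, let $0\ne x\in N:=\ker(T-\mu)$. Let $e$ be a regularizer of $f$ and put $h_0=e(f-\mu)$, so that $N=\ker h_0(B)$. Take an admissible set on which $e$ and $f$ are defined, and let $W$ be the union of its components on which $e\equiv0$. Then $\tau1_W\in\mathcal V$ and $e\tau1_W=0$, so $(\tau1_W)(B)=0$. Hence $h=h_0+\tau1_W\in\mathcal V$ has only isolated zeros, and $h(B)x=0$.

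By (4), $h(z)x=(z-B)L(z)x$ on an admissible set. So $L(z)x/h(z)$ extends $(z-B)^{-1}x$ to an $N$-valued meromorphic function $u$ on $\mathbb C\setminus M$, with
$$(z-B)u(z)=x.$$

If $u$ has no pole in $\mathbb C\setminus M$, then Lemma 8 shows that it is meromorphic at $M$. It cannot be entire, since it is nonzero and vanishes at $\infty$. So in every case $u$ has a pole at some $\lambda\in\mathbb C$.

The leading Laurent coefficient $y\ne0$ of $u$ at $\lambda$ lies in $N$ and satisfies $By=\lambda y$. By (7), $\mu=f(\lambda)\in f(\sigma_p(B))$. ∎

## References

1. C. Batty, A. Gomilko, Yu. Tomilov, *Functional calculi for sectorial operators and related function theory*, J. Inst. Math. Jussieu 22 (2023); arXiv:2101.05083.
2. A. Borichev, A. Gomilko, Yu. Tomilov, *Beurling–Kato theory, Hardy–Sobolev calculus and Ritt operators*, arXiv:2607.10507.
3. P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
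4. E. M. Dyn'kin, *An operator calculus based on the Cauchy–Green formula*, Zap. Nauchn. Sem. LOMI 30 (1972), 33–39.
5. M. González, V. M. Onieva, *On the spectral mapping theorem for essential spectra*, Publ. Sec. Mat. Univ. Autònoma Barcelona 29 (1985), 105–110.
6. B. Gramsch, D. Lay, *Spectral mapping theorems for essential spectra*, Math. Ann. 192 (1971), 17–32.
7. M. Haase, *A general framework for holomorphic functional calculi*, Proc. Edinb. Math. Soc. 48 (2005), 423–444.
8. M. Haase, *Spectral mapping theorems for holomorphic functional calculi*, J. London Math. Soc. 71 (2005), 723–739.
9. V. Müller, *Spectral Theory of Linear Operators and Spectral Systems in Banach Algebras*, 2nd ed., Birkhäuser, 2007.
10. J. Oliva-Maza, *Spectral mapping theorems for essential spectra and regularized functional calculi*, Proc. Roy. Soc. Edinburgh Sect. A, doi:10.1017/prm.2023.106; arXiv:2206.13955. Citations refer to the arXiv version.
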